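# Approximate Message Passing and the Exact Limits of Variable-Density Fourier Imaging with Markov Random Field Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact theory of approximate message passing (AMP) for images assumes a measurement matrix that scrambles the image. Magnetic resonance imaging instead records a subset of the Fourier coefficients, at a density that varies with frequency. We give an exact asymptotic theory of this model for a class of stationary priors that includes Markov random fields in Dobrushin's regime. First, AMP with sliding-window denoisers obeys a state evolution whose state is a power spectrum. This holds for every deterministic sampling mask with vanishing sidelobes. Second, for random masks the mutual information is given by a variational formula over spectra at every noise level, and the formula determines the minimum mean squared error (MMSE) at all but countably many. Third, if frequencies are sampled in short consecutive runs and a thin margin of the image is known, message passing attains this MMSE in near-linear time, even when state evolution has several fixed points.

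## I. Introduction

Let $\beta=(\beta_i)_{i\in\Gamma}$ be a real image on $\Gamma=[N]^p$, which we regard as a torus. Write $\mathsf F(a)$ for the filter with frequency response $a(\omega)$. A *mask* is a function $B_\omega=B_{-\omega}\in\{0,1\}$ on the frequency grid. We wish to estimate $\beta$ from

$$y=\Pi(\beta+\sigma w),\qquad \Pi=\mathsf F(B), \tag{1}$$

where $w$ is standard white Gaussian noise. Thus we observe noisy values of the sampled Fourier coefficients. Near frequency $\omega$, a fraction $\rho(\omega)$ of them is sampled.

For i.i.d. Gaussian matrices, AMP [2], [3] reduces linear estimation to denoising in white noise, and a scalar recursion called state evolution tracks the noise variance. Ma, Rush, and Baron [1] proved this for sliding-window denoisers and Markov random field (MRF) priors, with compressive imaging as their motivation. State evolution is also known for general non-separable denoisers with Gaussian [4] or rotationally invariant [5] matrices, and for local denoisers with independent matrix entries [6]. Universality theorems cover separable denoisers with randomized [7], [8] or deterministic [9] Fourier-type matrices. In all of these settings the effective noise is white.

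Model (1) behaves differently, because the measurements and the covariance of the prior share the Fourier basis. The sampling density matters greatly [10], [11], and the aliasing noise is colored. Millard *et al.* [12] observed a colored state evolution experimentally for a density-compensated AMP; see also [13]. We know of no proof of such a law.

Less is known about optimal estimation. The MMSE has been determined for i.i.d. priors with Gaussian matrices [14], [15], and with rotationally invariant matrices under a high-temperature condition [17]. Replica calculations exist for Haar matrices [16] and for Markov chains with i.i.d. matrices [18]. The survey [19] lists Bayes-optimal performance under structured designs, including subsampled Fourier matrices, as an open problem. We solve it for (1), with dependent priors and variable density.

### A. Sliding-Window Denoisers and the Algorithm

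Let $\Lambda\subset\mathbb Z^p$ be a finite window and let $\Lambda_i=i+\Lambda$. Starting from $m^0=0$, set

$$r^t=m^t+\mathsf F(1/\rho)\,(y-\Pi m^t), \tag{2}$$

$$\beta_i^{t+1}=\eta_t(r^t_{\Lambda_i}),\qquad m_i^{t+1}=f_t(r^t_{\Lambda_i}), \tag{3}$$

where $\eta_t,f_t:\mathbb R^\Lambda\to\mathbb R$ are Lipschitz. The estimate is $\beta^{t+1}$, and $m^{t+1}$ is fed back. We will show that $r^t$ behaves like $\beta+Z^t$ for a stationary Gaussian field $Z^t$. We require $f_t$ to be *corrected*, meaning that

$$\mathbb E f_t((\beta+Z^t)_\Lambda)=0,\qquad \mathbb E\,\partial_l f_t((\beta+Z^t)_\Lambda)=0\quad\text{for all }l\in\Lambda. \tag{4}$$

Any denoiser can be corrected by subtracting an affine function. This is the divergence-free principle of [20], [21], combined with the density compensation of [12]. The correction in [12] uses one number per wavelet subband. Here it is a filter, with one tap for each partial derivative.

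### B. Contributions and Outline

Theorem 1 proves colored state evolution. Theorem 2 determines the mutual information and the MMSE. Theorem 3 shows that sampling in runs makes this MMSE efficiently attainable.

Runs of $M$ consecutive frequencies confine the aliasing to distances of order $N/M$, so the system becomes spatially coupled. We analyze message passing for this coupled system. A submodularity inequality then transfers the resulting information bound to independent sampling.

Several ideas come from earlier work. Spatial coupling in compressed sensing was developed in [22], [23], and a Gabor-transform version was proposed in [24]. The shift argument follows [23], [25]. Coupling was used as a proof device for uncoupled systems in [15], [26]. Our Gaussian approximation uses Chatterjee's second-order Poincaré method [27].

Section II states the results. Sections III and IV deduce them from two technical lemmas, which are proved in Sections V and VI.

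## II. Main Results

### A. Definitions and Assumptions

Integrals over the frequency torus $\mathbb T^p$ are normalized. "Spectrum" means spectral density, and spectra and densities are even in $\omega$. Put $s=1/\sigma^2$.

*Signal:* The image is the restriction of a centered stationary field on $\mathbb Z^p$ with bounded spectrum $\Sigma(\omega)\le\kappa$. The field is a *factor of i.i.d.*: $\beta_i=\Phi((\xi_{i+j})_{j\in\mathbb Z^p})$ for a measurable $\Phi$ and i.i.d. standard Gaussians $\xi_j$. Bounded finite-range MRFs satisfying Dobrushin's condition qualify after centering (see the Appendix).

*Density:* The function $\rho:\mathbb T^p\to(0,1]$ is continuous. In Theorems 2 and 3 we also assume $\rho<1$.

*Masks:* Masks are independent of $(\beta,w)$ and known to the decoder. A sequence of masks is *incoherent* if

$$\max_{j\in\Gamma}\Big|\frac1{|\Gamma|}\sum_\omega (B_\omega-\rho(\omega))e^{\mathrm i\omega\cdot j}\Big|\to0. \tag{5}$$

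No rate is required. We use two random masks.

- The *independent mask* samples each pair $\pm\omega$ independently with probability $\rho(\omega)$.
- The *$M$-dashed mask* drops intervals of $M$ grid steps along each grid line parallel to the first axis. Their starting points form independent Poisson processes of intensity $-\log(1-\rho(\omega))/M$ per step. Covered frequencies with $0<\omega_1<\pi$ are sampled, together with their negatives.

By Hoeffding's inequality both satisfy (5) almost surely. So does independent sampling of whole Cartesian lines when $\rho$ is constant along them.

*The denoising problem:* For bounded measurable $\gamma(\omega)\ge0$, let $Y=\mathsf F(\sqrt\gamma)\beta+z$ on $\mathbb Z^p$, with $z$ standard white noise. Define the information rate

$$\mathcal I(\gamma)=\lim_{N\to\infty}\frac1{|\Gamma|}I(\beta;Y_\Gamma), \tag{6}$$

which exists by subadditivity. Let $v_\gamma\le\Sigma$ be the spectrum of the error $\beta-\mathbb E[\beta\mid Y]$, and put $\mathcal L(\gamma)=1/v_\gamma-\gamma$.

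### B. Performance Guarantees

Set $c_0=\Sigma$. Let $Z^t$ be a centered stationary Gaussian field, independent of $\beta$, with spectrum $\tau_t$, where

$$\tau_t=\frac{\sigma^2+(1-\rho)c_t}{\rho},\qquad c_{t+1}=\text{spectrum of }\big(f_t((\beta+Z^t)_{\Lambda_i})-\beta_i\big)_{i\in\mathbb Z^p}. \tag{7}$$

A function is PL(2) if $|\phi(a)-\phi(b)|\le L(1+\|a\|+\|b\|)\|a-b\|$ for some $L$.

**Theorem 1.** *For every incoherent sequence of masks, every $t$, and every PL(2) function $\phi$,*

$$\frac1{|\Gamma|}\sum_{i\in\Gamma}\phi(r^t_{\Lambda_i},\beta_{\Lambda_i})\longrightarrow \mathbb E\,\phi((\beta+Z^t)_\Lambda,\beta_\Lambda)\quad\text{in probability.}$$

Let $d(a\|b)=a\log\frac ab+(1-a)\log\frac{1-a}{1-b}$. For $0\le\gamma\le s$ define

$$\Psi(\gamma)=\mathcal I(\gamma)+\frac12\int d\big(\rho\,\|\,\sigma^2\gamma\big),\qquad \mathcal E(\gamma)=\int\Big(\frac\rho\gamma-\frac{1-\rho}{s-\gamma}\Big). \tag{8}$$

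Write $\mathsf{mmse}_N=|\Gamma|^{-1}\mathbb E\|\beta-\mathbb E[\beta\mid y,B]\|^2$.

**Theorem 2.** *Consider the independent mask.*

*(a) For every $\sigma>0$,*

$$\lim_{N\to\infty}\frac1{|\Gamma|}I(\beta;y\mid B)=\min_\gamma\Psi(\gamma).$$

*Every minimizer solves*

$$\frac1\gamma=\frac{\sigma^2+(1-\rho)/\mathcal L(\gamma)}{\rho}. \tag{9}$$

*(b) The minimizer $\gamma_*$ is unique for all but countably many $\sigma$. Whenever it is unique, $\mathsf{mmse}_N\to\mathcal E(\gamma_*)$.*

*(c) Equation (9) has a least solution $\gamma_{\rm alg}$. With suitable denoisers and finitely many iterations, the limiting error of (2)–(3) is arbitrarily close to $\mathcal E(\gamma_{\rm alg})$. In particular, AMP is Bayes-optimal if (9) has only one solution.*

**Theorem 3.** *Suppose that $\gamma_*$ is unique, and let $\theta>0$. For all large enough $M$, there is a randomized message passing estimator for the $M$-dashed mask that uses $y$ and the pixels in the margin $\{i_1\le\theta N\}$, and satisfies*

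$$\limsup_{N\to\infty}\frac1{|\Gamma|}\mathbb E\|\hat\beta-\beta\|^2\le\mathcal E(\gamma_*)+\theta.$$

*It uses a bounded number of FFTs and sliding-window passes, hence $O(|\Gamma|\log|\Gamma|)$ operations.*

*Conversely, dashed masks satisfy $\liminf_M\liminf_N\mathsf{mmse}_N\ge\mathcal E(\gamma_*)$. For finite-valued signals this remains true when a margin is revealed whose relative width tends to zero.*

**Remarks.**

(1) For a Gaussian field, $\mathcal L=1/\Sigma$, and the formula gives the correct value $\frac12\int\rho\log(1+s\Sigma)$. Even for constant $\rho$, the minimizer is not constant unless $\Sigma$ is. A white-noise state evolution therefore cannot describe (1).

(2) Put $c_*=1/\mathcal L(\gamma_*)$. Differentiating (8) shows that the marginal information gained by raising $\rho(\omega)$ is $\frac12\log(1+sc_*(\omega))$. An interior information-maximizing density with a given total rate must therefore make $c_*$ flat, provided $\gamma_*$ is unique there.

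(3) The results assume a known prior. They are asymptotic and, unlike [1], give no finite-sample rate. For independent masks with $\gamma_{\rm alg}\neq\gamma_*$, we claim no efficient optimal algorithm.

## III. Proof of Theorem 1

### A. Proof Notation

Matrices are sequences indexed by $N$ with uniformly bounded operator norms. Write $\operatorname{avg}_i$ for the average over $\Gamma$, and $\|X\|_2^2=\operatorname{avg}_i\sum_jX_{ij}^2$. For random vectors, put $|||u|||^2=\limsup_N\mathbb E\|u\|^2/|\Gamma|$. A matrix is *diffuse* if $\mathbb E\operatorname{avg}_i\sum_jX_{ij}^4\to0$.

For later use we allow slow spatial variation. Fix $M$ and give site $i$ the position $x_i=Mi_1/N\in\mathbb R/M\mathbb Z$. We say that $X$ has *symbol* $a(x,\omega)$ if two conditions hold. First, for each fixed $l$, the entries $X_{i,i+l}$ converge in mean square over $i$ to the $l$th Fourier coefficient of $a(x,\cdot)$, averaged over $x\in[x_i,x_i+M/N]$. Second,

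$$\lim_{R\to\infty}\limsup_N\ \operatorname{avg}_i\sum_{|l|>R}|X_{i,i+l}|^4=0. \tag{10}$$

We call $X$ *local* if (10) holds with exponent 2. Having symbol zero is the same as being diffuse.

The modulation $e^{2\pi\mathrm ix/M}$ and the lattice shifts are unitaries that commute up to $O(1/N)$ in operator norm. Functional calculus modulo norm-null sequences therefore assigns to every continuous $a$ a local matrix $\operatorname{Op}(a)$ with symbol $a$. This map is linear, multiplicative and positive up to $o(1)$. Real even symbols give real symmetric matrices. Multiplication by $\operatorname{Op}(a)$ multiplies symbols by $a$, and these matrices approximate in $\|\cdot\|_2$ every local matrix that has a symbol.

Let $\zeta=(\xi,z)$ be standard Gaussian. Here $\xi$ generates the signal and may carry finitely many extra coordinates per site, while $z$ generates the noise. A *chain* is a finite sequence

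$$e^0_i=g^0_i(\xi_{\Lambda_i}),\qquad \nu^t=W_te^t+V_tz,\qquad e_i^{t+1}=g_i^{t+1}(\xi_{\Lambda_i},\nu^t_{\Lambda_i}),$$

for some fixed window $\Lambda$, with the following properties:

- $W_t$ and $V_t$ are deterministic, and $W_t$ is diffuse.
- The $g_i^t$ have uniformly bounded first and second derivatives.
- $\mathbb Ee^t=0$ and $\mathbb ED_t=0$, where $D_t=\partial e^t/\partial\nu^{t-1}$.

### B. Gaussian Approximation Lemma

**Lemma 1.** *Every chain has the following properties.*

*(a) For any fixed window and all but $o(|\Gamma|)$ sites $i$, the restrictions of $\xi$ and $\nu^t$ to the window at $i$ are asymptotically jointly Gaussian and independent.*

*(b) $\|\operatorname{Cov}(e^t,z)\|_2\to0$.*

*(c) If $\operatorname{Cov}(\nu^t)$ has a symbol, then $\operatorname{Cov}(e^{t+1})$ is local.*

The proof is in Section V.

Let $d_e(u,c)$ be the infimum of $|||u-e|||+\|c-c'\|_1$ over chain vectors $e$ whose covariance is local with symbol $c'$. Define $d_n(u,\tau)$ likewise, using chain vectors $\nu$ whose covariance has a symbol $\tau'$.

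**Lemma 2.** *In (a) and (b), let $\tau$ be bounded away from zero and piecewise constant in $x$.*

*(a) As $d_n(r-\beta,\tau)\to0$, the laws of $(\beta,r)$ on fixed windows approach those of $(\beta,\beta+Z)$, where $Z$ is independent Gaussian noise with spectrum $\tau(x_i,\cdot)$. Convergence is in quadratic Wasserstein distance, on average over sites.*

*(b) Let $f$ be a Lipschitz window function, piecewise constant in $x$, that is corrected for $\tau$ and has error spectrum $c$. Then $d_e(f(r)-\beta,c)\to0$ as $d_n(r-\beta,\tau)\to0$. The error may also be replaced by fresh white noise on an arc of positions, with the corresponding change in $c$.*

*(c) Let $W$ be diffuse. Suppose $VV^{\mathsf T}$ has symbol $n$, and $W\operatorname{Op}(c)W^{\mathsf T}$ has a symbol $\mathcal Kc$ for each continuous $c$. Then $\mathcal K$ extends to $L^1$ with norm at most $\sup_N\|W\|^2$, and*

$$d_n(Wu+Vz,\ \mathcal Kc+n)\le C\,d_e(u,c),$$

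*where $C$ depends only on $\sup_N\|W\|$.*

*Proof.* We use two elementary facts. Gaussian fields with spectra $\tau,\tau'$, driven by the same white noise, differ in mean square by at most $\|\tau-\tau'\|_1$. Jointly stationary fields that are close in $L^2$ have spectra that are close in $L^1$.

Chain coordinates are Lipschitz functions of $\zeta$, so they have bounded moments. Part (a) now follows from Lemma 1(a).

For (b), mollify $f$, and approximate $\beta$ in $L^2$ by a smooth bounded window function $\beta'$ of $\xi$. Given a chain vector $\nu$ close to $r-\beta$, form $f(\beta'+\nu)-\beta'$. Subtract its exact mean, and subtract its exact mean Jacobian applied to $\nu$. The result extends the chain. By Lemma 1(a) and (4), the subtracted terms are small in mean square. By Lemma 1(a),(c), the new covariance is local and its symbol is the spectrum computed in the Gaussian model. The two facts above make this spectrum close to $c$.

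For (c), the map $\mathcal K$ is positive. Taking traces gives $\int\mathcal Kc\le\sup_N\|W\|^2\int c$ for $c\ge0$. The vector $We+Vz$ extends a chain ending in $e$. By Lemma 1(b), its covariance is $W\operatorname{Cov}(e)W^{\mathsf T}+VV^{\mathsf T}$ up to $o(1)$ in $\|\cdot\|_2$. Now approximate $\operatorname{Cov}(e)$ by matrices $\operatorname{Op}(c')$. ∎

### C. Proof of Theorem 1

We have

$$r^t-\beta=W(m^t-\beta)+Vw,\qquad W=\mathsf F(1-B/\rho),\quad V=\sigma\mathsf F(B/\rho).$$

By (5) and Parseval's identity, $\Pi$ has symbol $\rho$. Hence $W$ is diffuse. Since $B^2=B$, Lemma 2(c) applies with $\mathcal Kc=(1/\rho-1)c$ and $n=\sigma^2/\rho$.

Approximating $\beta$ by window functions of $\xi$ gives $d_e(-\beta,\Sigma)=0$. By induction, $d_n(r^t-\beta,\tau_t)=0$ for all $t$. Lemma 2(a) gives convergence of the expected empirical averages. For a chain, empirical averages of Lipschitz test functions have variance $O(1/|\Gamma|)$ by the Gaussian Poincaré inequality. Truncation and mean-square approximation extend this concentration to $(r^t,\beta)$ and PL(2) functions. ∎

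## IV. Proofs of Theorems 2 and 3

### A. The Colored Denoising Problem

We use the following fact [29]. For a random vector $X$ with finite variance, $J(K)=I(X;K^{1/2}X+z)$ is concave in $K\succeq0$, and its gradient is one half of the MMSE matrix. If $\operatorname{Cov}(X)\preceq\kappa$, then $J$ is consequently $\kappa/2$-Lipschitz in trace norm.

For a function $S\ge0$ on the frequency grid, put $I_N(S)=|\Gamma|^{-1}I(\beta;\mathsf F(\sqrt S)\beta+z)$.

**Lemma 3.**

*(a) $\mathcal I(\gamma')\le\mathcal I(\gamma)+\frac12\int v_\gamma(\gamma'-\gamma)$. For continuous $\gamma$, $I_N(\gamma)\to\mathcal I(\gamma)$. If $\gamma$ is bounded away from zero and $Z$ has spectrum $1/\gamma$, then $I(\beta_Q;\beta_Q+Z_Q)/|Q|\to\mathcal I(\gamma)$ along cubes $Q$.*

*(b) $\mathcal L$ is order preserving and at least $1/\kappa$. If $\gamma_n\uparrow\gamma$, then $v_{\gamma_n}\downarrow v_\gamma$. Moreover,*

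$$\mathcal I(\gamma\vee\gamma')+\mathcal I(\gamma\wedge\gamma')\le\mathcal I(\gamma)+\mathcal I(\gamma').$$

*(c) If $\gamma$ is bounded away from zero, there are Lipschitz window functions, corrected for the noise spectrum $1/\gamma$, whose error spectra approach $1/\mathcal L(\gamma)$ in $L^1$.*

*Proof.* (a) Observing $Y_Q$ corresponds to the finite-rank operator $K_Q(\gamma)=\mathsf F(\sqrt\gamma)1_Q\mathsf F(\sqrt\gamma)$. Apply the tangent inequality for $J$ at this operator. The trace of its MMSE matrix against $K_Q(\gamma')$ is

$$\sum_{i\in Q}\mathbb E\operatorname{Var}\big((\mathsf F(\sqrt{\gamma'})\beta)_i\mid Y_Q\big)=|Q|\int\gamma'v_\gamma+o(|Q|),$$

by stationarity and martingale convergence. This proves the inequality.

A bounded filter commutes with $1_Q$ up to $o(|Q|^{1/2})$ in Hilbert–Schmidt norm. Hence $K_Q(\gamma)$ differs by $o(|Q|)$ in trace norm from the operators describing the other two channels.

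(b) For $\gamma'\ge\gamma$, the better channel is equivalent to the worse one together with an independent observation at level $\gamma'-\gamma$. Wiener filtering of the remaining error gives $1/v_{\gamma'}\ge1/v_\gamma+\gamma'-\gamma$. This is the monotonicity of $\mathcal L$, and $\mathcal L(0)=1/\Sigma$.

If $\gamma_n\uparrow\gamma$, the outputs converge in $L^2$. Approximating $\mathbb E[\beta_0\mid Y]$ by a Lipschitz window function gives $\limsup\int v_{\gamma_n}\le\int v_\gamma$. Since $v_{\gamma_n}\ge v_\gamma$, convergence follows.

By (a), $\mathcal I(\gamma+\Delta)-\mathcal I(\gamma)=\frac12\int_0^1\!\int v_{\gamma+q\Delta}\Delta\,dq$. For $\Delta\ge0$ this decreases in $\gamma$, which proves the last claim.

(c) Let $r=\beta+Z$, $\hat\beta=\mathbb E[\beta\mid r]$ and $v=v_\gamma$. The error $\hat\beta-\beta$ is orthogonal to $r$ and to $\hat\beta$, so its cross-spectrum with $Z$ is $v$. The function $1-\gamma v$ is bounded below by (b). Therefore

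$$m=\mathsf F\big((1-\gamma v)^{-1}\big)\big(\hat\beta-\mathsf F(\gamma v)r\big)$$

is uncorrelated with $Z$, and $m-\beta$ has spectrum $v/(1-\gamma v)=1/\mathcal L(\gamma)$.

Approximate $m_0$ in $L^2$ by a smooth window function of $r$. By Gaussian integration by parts, its mean gradient gives its projection onto the linear span of $Z$, which is small. Correcting the function thus changes it little in $L^2$. ∎

### B. Two Comparison Lemmas

For a law $\mu$ on $[0,\infty)$, put

$$K(\mu,\gamma)=\sup_{c\ge0}\ \mathbb E_{S\sim\mu}\log\frac{1+cS}{1+c\gamma}.$$

If $S/s$ is Bernoulli$(\rho)$ and $0<\gamma\le\rho s$, differentiation gives

$$K=d(\rho\|\sigma^2\gamma),\qquad \frac1\gamma=\frac{\sigma^2+(1-\rho)c}{\rho},\qquad \frac c{1+c\gamma}=\frac\rho\gamma-\frac{1-\rho}{s-\gamma}, \tag{11}$$

where $c$ is the maximizer.

**Lemma 4.** *Let the levels $S_\omega$ be independent across conjugate pairs. Suppose their laws $\mu_\omega$ have a common finite support, are continuous in $\omega$, and charge zero. For every $\gamma$ bounded above and away from zero,*

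$$\limsup_N\mathbb EI_N(S)\le\mathcal I(\gamma)+\frac12\int K(\mu_\omega,\gamma(\omega)).$$

*Proof.* By approximation we may take $\gamma$ continuous. Fix all levels except that of one pair $\pm\omega$. Let $m(u)$ be the MMSE per real dimension of this coefficient when its level is $u$. Then the derivative of $|\Gamma|I_N$ in $u$ is $m(u)$.

Linear estimation shows that $1/m(u)-u$ is positive and nondecreasing (cf. [28]). Choose $c$ with $m(\gamma)=c/(1+c\gamma)$. Then $m(u)\le c/(1+cu)$ for $u\ge\gamma$, and the reverse inequality holds for $u\le\gamma$. In either case,

$$\int_\gamma^S m(u)\,du\le\log\frac{1+cS}{1+c\gamma}.$$

The number $c$ does not depend on $S_\omega$. So replacing $\gamma(\omega)$ by $S_\omega$ increases the expected information by at most $K(\mu_\omega,\gamma(\omega))$. Replace the $|\Gamma|/2+O(1)$ pairs one at a time. The $O(1)$ self-conjugate frequencies are negligible. ∎

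**Lemma 5.** *For fixed $M$ and $h\ge0$,*

$$\mathbb EI_N(h+sB^{\rm dash})\le\mathbb EI_N(h+sB^{\rm ind})+o(1).$$

*Proof.* The observations are conditionally independent given $\beta$. Hence the information gained by sampling one pair is a decreasing function of the other indicators. All dashed indicators are increasing functions of the Poisson process. By Harris's inequality, replacing one indicator by an independent copy cannot decrease the expected information. Repeat for every indicator (cf. [30]). The resulting marginals differ from $\rho$ by $o(1)$ on average. ∎

### C. Main Lemma

Put $\Psi_h(\gamma)=\mathcal I(\gamma+h)+\frac12\int d(\rho\|\sigma^2\gamma)$.

**Lemma 6.** *There are $C,\gamma_{\min}>0$ with the following property. For every $h\in[0,1]$ and small $\varepsilon>0$, there is a function $\gamma_\varepsilon$ with $\gamma_{\min}\le\gamma_\varepsilon\le\rho s$ such that:*

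*(a) $\displaystyle\liminf_M\liminf_N\mathbb EI_N(h+sB^{\rm dash})\ge\Psi_h(\gamma_\varepsilon)-C\varepsilon$.*

*(b) If $h=0$, then for every $\theta>0$ and all large $M$, an estimator of the kind in Theorem 3 has limiting error at most $\mathcal E(\gamma_\varepsilon)+C\sqrt\varepsilon$.*

The proof is in Section VI.

### D. Proof of Theorem 2

*Minimizers.* Replacing $\gamma$ by $\gamma\wedge\rho s$ can only lower $\Psi$. By Lemma 3(b), $\Psi$ is submodular. It is also lower semicontinuous under almost-everywhere convergence.

Suppose $\Psi(\gamma_n)\le\inf\Psi+2^{-n}$. By submodularity, finite joins and meets of $\gamma_n,\gamma_{n+1},\ldots$ exceed the infimum by at most $2^{1-n}$. Thus $\liminf\gamma_n$ and $\limsup\gamma_n$ are minimizers. In particular:

$$\text{if the minimizer is unique, every minimizing sequence converges to it in measure.} \tag{12}$$

By Lemma 3(a), a minimizer $\gamma$ also minimizes $\gamma'\mapsto\int[v_\gamma\gamma'+d(\rho\|\sigma^2\gamma')]$. Hence $v_\gamma=\rho/\gamma-(1-\rho)/(s-\gamma)$, which is equivalent to (9). It follows that $\gamma\ge\rho/(\sigma^2+\kappa)$.

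*Part (a).* Lemma 4 at a minimizer gives the upper bound. Lemmas 5 and 6(a) give the lower bound.

*Uniqueness.* By (a), $\min\Psi$ is concave in $s$, so it is differentiable off a countable set. At a point of differentiability, its derivative equals

$$\partial_s\Psi(\gamma)=\frac12\int\Big(\frac1s-\frac{1-\rho}{s-\gamma}\Big)$$

for every minimizer $\gamma$. This expression is strictly decreasing in $\gamma$. The join and meet of two minimizers are minimizers, so they must coincide.

*Lower bound on the MMSE.* Concavity gives

$$\tfrac h2\,\mathsf{mmse}_N\ge\mathbb EI_N(h+sB)-\mathbb EI_N(sB). \tag{13}$$

Let $\gamma^h$ be supplied by Lemma 6 with $C\varepsilon\le h^2$. Then

$$\Psi(\gamma^h)\le\Psi_h(\gamma^h)\le\min\Psi+\kappa h/2+h^2,$$

so $\gamma^h\to\gamma_*$ as $h\downarrow0$ by (12). Since $\min\Psi\le\Psi(\gamma^h+h)$, the lower limit of the right side of (13) is at least

$$\Psi_h(\gamma^h)-\Psi(\gamma^h+h)-h^2=\tfrac h2\mathcal E(\gamma^h)+O(h^2).$$

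Therefore $\liminf\mathsf{mmse}_N\ge\mathcal E(\gamma_*)$.

*Upper bound on the MMSE.* Let $m_\omega(u)$ be the expected MMSE per dimension at $\omega$ when its level is $u$ and the other pairs follow the independent mask. Fix $u\in(0,s)$, an even continuous $\varphi\ge0$, and a small $q>0$.

Designate each pair independently as a *probe* with probability $q\varphi$, using only pairs that are sampled. Compare the system in which probes have level $u$ with the system in which they have level zero. By the diminishing-gain property in Lemma 5, their expected normalized informations differ by at least

$$\tfrac{qu}2\operatorname{avg}_\omega\varphi(\omega)m_\omega(u).$$

The second system has density $\rho-q\varphi$, so part (a) evaluates it. Let $\gamma_q$ be a minimizer for it. Apply Lemma 4 at $\gamma_q$ to the first system, and let $c_q$ attain the supremum in $K$. The limiting difference is then at most $\frac q2\int\varphi\log(1+uc_q)$.

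As $q\downarrow0$, (12) gives $\gamma_q\to\gamma_*$. Hence $c_q\to c_*=1/\mathcal L(\gamma_*)$ boundedly in measure, and

$$\limsup_N\operatorname{avg}_\omega\varphi(\omega)m_\omega(u)\le\int\varphi c_*. \tag{14}$$

This also holds at $u=0$. Indeed, a probe carries information at most $\kappa u$. Also, $\beta$ is mean-square close to a bounded finitely dependent field, whose normalized Fourier coefficients have bounded fourth moments. Pinsker's inequality therefore gives $\operatorname{avg}_\omega(m_\omega(0)-m_\omega(u))\to0$ as $u\to0$, uniformly in $N$.

By linear estimation, $\mathsf{mmse}_N\le\operatorname{avg}_\omega\psi_\omega(m_\omega(0))$, where

$$\psi_\omega(c)=(1-\rho)c+\frac{\rho c}{1+sc}.$$

This function is increasing and concave. Bound it by its tangents at continuous approximations of $c_*$, and apply (14). We get $\limsup\mathsf{mmse}_N\le\int\psi_\omega(c_*)=\mathcal E(\gamma_*)$.

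*Part (c).* Iterate $\gamma\mapsto\rho/(\sigma^2+(1-\rho)/\mathcal L(\gamma))$ from zero. By Lemma 3(b), the iterates increase to the least solution of (9). By Lemma 3(c) and Lemma 2, the algorithm can follow any finite number of these iterates with arbitrary accuracy. A final window approximation of the Bayes denoiser has error close to $\int v_{\gamma_{\rm alg}}=\mathcal E(\gamma_{\rm alg})$. ∎

### E. Proof of Theorem 3

Take $h=0$. Lemmas 4–6 give $\Psi(\gamma_\varepsilon)\le\min\Psi+C\varepsilon$. By (12), $\gamma_\varepsilon\to\gamma_*$, and Lemma 6(b) provides the estimator.

The argument following (13) also applies to dashed masks, by Lemmas 5 and 6(a). For finite-valued signals, revealing the margin reduces the normalized information by at most $O(\theta)$ and cannot increase it. So the same argument applies as $\theta\to0$. ∎

## V. Proof of Lemma 1

Write $a\sim b$ when two sites lie within a fixed distance determined by the window. The matrices $D_t$ are banded and bounded. The vectors $e^t,\nu^t$ and the array of entries of $D_t$ are Lipschitz functions of $\zeta$ in Euclidean norm, uniformly in $N$.

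### A. Step 1: Alternating products are diffuse

A *word* is a product $X=A_0D^{(1)}A_1\cdots D^{(k)}A_k$, where the $A_j$ are deterministic and diffuse and each $D^{(j)}$ is one of the $D_t$. We show by induction on $k$ that words are diffuse.

Write $X=PD^{(j)}Q$. Let $\pi_i$ be the maximum of $|P_{ia}|$ over $a$ and $j$. Each prefix $P$ is a shorter word, so $\operatorname{avg}_i\mathbb E\pi_i^4\to0$. For deterministic $u$, the product rule gives

$$\|\nabla(Xu)_i\|^2\le C\sum_j\sum_{a\sim b}P_{ia}^2(Qu)_b^2\le C\pi_i^2\|u\|^2. \tag{15}$$

Summing the first inequality over the coordinate vectors $u$ gives $\sum_l\|\nabla X_{il}\|^2\le C$. Hence $\sum_l\|\nabla X_{il}\|^4\le C\pi_i^2$. By the Gaussian $L^4$ Poincaré inequality, $X-\mathbb EX$ is diffuse.

Next write $X=A_0DY$. Since $\mathbb ED=0$,

$$(\mathbb E[DY]u)_a=\sum_{b\sim a}\operatorname{Cov}(D_{ab},(Yu)_b).$$

Apply the Poincaré inequality and (15) to $Y$, and maximize over unit vectors $u$ separately in each row. This gives

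$$\|\mathbb E[DY]\|_2\to0, \tag{16}$$

so $\mathbb EX$ is diffuse too. The induction is complete. Only prefixes were required to be diffuse, so for $k\ge1$ the last factor $A_k$ may be any bounded matrix.

The Jacobian $\partial e^t/\partial z$ is a sum of products $D_tW_{t-1}\cdots D_{j+1}V_j$. Gaussian integration by parts and (16) now prove part (b).

### B. Step 2: Approximate integration by parts

Let $A$ be deterministic and diffuse. By the chain rule and Step 1, $A\,\partial e^t/\partial\xi$ is diffuse. The Hessian of $(Ae^t)_i$ is

$$\sum_{j\le t}\sum_a(AD_tW_{t-1}\cdots D_{j+1}W_j)_{ia}\ J_j^{\mathsf T}(\nabla^2g_a^j)J_j,$$

where $J_j$ is the bounded Jacobian of the arguments of $g^j$. The windows have bounded overlap, so the operator norm is at most a constant times the largest coefficient in this sum. Step 1 gives

$$\operatorname{avg}_i\mathbb E\|\nabla^2(Ae^t)_i\|^4\to0. \tag{17}$$

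Taking $A=W_t$ gives the same bound for $\nu_i^t$.

Recall the identity $\operatorname{Cov}(F,G)=\int_0^1\mathbb E[\nabla F(\zeta^q)\cdot\nabla G(\zeta)]\,dq$, where $\zeta^q$ is a $q$-correlated copy of $\zeta$. Let $F_0,\ldots,F_k$ and $\phi$ have bounded gradients. Applying the Poincaré inequality to $\nabla F_0(\zeta^q)\cdot\nabla F_j(\zeta)$ yields

$$\operatorname{Cov}(F_0,\phi(F_1,\ldots,F_k))=\sum_{j=1}^k\operatorname{Cov}(F_0,F_j)\,\mathbb E\partial_j\phi+O\Big(\sum_{j=0}^k(\mathbb E\|\nabla^2F_j\|^2)^{1/2}\Big). \tag{18}$$

With $\phi$ a complex exponential, (18) is the differential equation for a Gaussian characteristic function, up to the error term. So any fixed number of coordinates of $(\xi,\nu^t)$ are asymptotically jointly Gaussian, provided they avoid an exceptional set of $o(|\Gamma|)$ sites. The cross-covariance $\operatorname{Cov}(\nu^t,\xi)=\mathbb E[W_t\,\partial e^t/\partial\xi]$ is diffuse. This proves part (a).

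### C. Step 3: The new covariance is local

Let $H=\operatorname{Cov}(e^{t+1})$ and fix $\epsilon>0$. Each row of $H$ has at most $C/\epsilon^2$ entries exceeding $\epsilon$ in absolute value, so exceptional sites account for $o(|\Gamma|)$ such entries.

For two distant nonexceptional windows, joint Gaussianity shows that $|H_{ik}|>\epsilon$ forces a covariance of size at least $\epsilon'(\epsilon)>0$ between their coordinates. Now $\operatorname{Cov}(\nu^t)$ satisfies (10), and $\operatorname{Cov}(\nu^t,\xi)$ is diffuse. Hence the number of such pairs at distance above $R$, divided by $|\Gamma|$, vanishes as $N\to\infty$ and then $R\to\infty$. The remaining entries contribute at most $C\epsilon^2$ to (10). So $H$ satisfies (10).

For diffuse $A$, apply (18) with $F_0=(Ae^{t+1})_i$ and $\phi=g_i^{t+1}$. The terms for $\nu^t$ vanish because $\mathbb ED_{t+1}=0$. The terms for $\xi$ vanish on average because $A\,\partial e^{t+1}/\partial\xi$ is diffuse. Thus $\operatorname{tr}(AH)/|\Gamma|\to0$.

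Take any $R_N\to\infty$ with $R_N\le N/2$, and put

$$A_{ik}=(1-\varphi(i-k))H_{ik},\qquad \varphi(l)=\prod_{j=1}^p(1-|l_j|/R_N)_+.$$

Since $\varphi$ is positive definite, $\|A\|\le2\|H\|$. By (10), $A$ is diffuse. Therefore

$$\operatorname{avg}_i\sum_{\|l\|_\infty>R_N}H_{i,i+l}^2\le\operatorname{tr}(AH)/|\Gamma|\to0.$$

As $R_N$ was arbitrary, $H$ is local. ∎

## VI. Proof of Lemma 6

We make two regularizations.

First, add independent white Gaussian noise of variance $\varepsilon$ to the signal. The decoder can simulate this. It changes normalized informations by $O(\varepsilon)$ and root-mean-square errors by at most $\sqrt\varepsilon$. In this section $\beta,\Sigma,\mathcal I,\mathcal L$ refer to the new signal, and $\kappa$ is increased by one. Revealing the original signal shows that $\mathcal L\le1/\varepsilon$.

Second, soften the ends of the dashes. Let $\chi$ be the trapezoid that vanishes outside $[0,1]$ and equals one on $[\varepsilon,1-\varepsilon]$. On each grid line, use the levels

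$$S_k=h+s\max_{z}\chi((k_1-z)/M),$$

where $z$ runs over the starting points of dashes, and extend by conjugate symmetry. Adding noise to the data produces these smaller levels.

### A. Step 1: The linear step on the line

Fix $\omega$. Let $S(u)=h+s\max_z\chi(u-z)$, where now $z$ runs over a Poisson process on $\mathbb R$ of rate $-\log(1-\rho(\omega))$. Let $S$ act on $L^2(\mathbb R,dx)$ as a Fourier multiplier, using the kernel $e^{-2\pi\mathrm iux}$.

A *profile* is a measurable function $\lambda:\mathbb R\to[1/\kappa,1/\varepsilon]$, acting by multiplication. Put $G=(S+\lambda)^{-1}$. Since $S(u)$ is stationary, $\mathbb EG$ commutes with all modulations. It is therefore multiplication by a function $g(x)$. Define

$$\mathcal G\lambda=1/g-\lambda.$$

For constant $\lambda$, write

$$\bar\gamma(\lambda)=\Big(\mathbb E\frac1{S(0)+\lambda}\Big)^{-1}-\lambda,\qquad b(\lambda)=\mathbb E\log\frac{S(0)+\lambda}{\bar\gamma(\lambda)+\lambda}.$$

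The values $\bar\gamma$ lie in a fixed compact subinterval of $(0,\infty)$, uniformly in $\omega$, $h$ and small $\varepsilon$. For $a>0$, write $\lambda_a(x)=\lambda(x-a)$.

**Lemma 7.** *The following hold uniformly in $\omega$.*

*(a) $\mathcal G$ commutes with translations, preserves order, and is continuous for local convergence in measure.*

*(b) There is $L<\infty$ such that, if $\lambda\ge\lambda'$ within distance $L$ of an interval, then $\mathcal G\lambda\ge\mathcal G\lambda'-\varepsilon$ on that interval.*

*(c) Let $\lambda$ be nonincreasing, with limits $\lambda_\pm$ at $\pm\infty$. Then $\gamma=\mathcal G\lambda$ is nonincreasing, has limits $\bar\gamma(\lambda_\pm)$, and has a modulus of continuity independent of $\lambda$. As $a\downarrow0$,*

$$\int_{\mathbb R}\frac{\gamma_a-\gamma}{\gamma_a+\lambda_a}\,dx\ge a\,[b(\lambda_+)-b(\lambda_-)]-o(a). \tag{19}$$

*Proof.* (a) The derivative of $\mathcal G$ in a direction $\Delta\ge0$ is

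$$g^{-2}\mathbb E[G\Delta G]-\Delta=g^{-2}\mathbb E[(G-g)\Delta(G-g)]\ge0. \tag{20}$$

Translation covariance is immediate. Continuity follows from strong convergence of the resolvents.

(b) The functions $S(u)$ are uniformly bounded and Lipschitz. Fejér smoothing approximates them uniformly by multipliers that move supports in $x$ by a bounded distance. Now approximate the inverse uniformly by a polynomial. On functions supported in the interval, the resulting operator uses only nearby values of $\lambda$. Combine this with (a).

(c) Monotonicity follows from (a), and the limits follow from the approximation in (b).

*Continuity.* Put $\Delta=\lambda_a-\lambda$, so that $\|\Delta\|_1\le a/\varepsilon$. Let $G_q,g_q$ correspond to the monotone profile $\lambda+q\Delta$, for $0\le q\le1$. Let $P_J$ project onto the frequencies $u\in J$.

Resampling the Poisson points in $[j,j+1]$ changes $S$ only on $[j,j+2]$. For a unit vector $\psi$, the Efron–Stein inequality and the resolvent identity give

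$$\mathbb E\|\Delta^{1/2}(G_q-g_q)\psi\|^2\le C\sup_{S,j}\|\Delta^{1/2}G_qP_{[j,j+2]}\|^2. \tag{21}$$

Here we used $\sum_j\|P_{[j,j+2]}G_q\psi\|^2\le2\kappa^2$.

Away from zero, the Fourier transform of a monotone profile is $O(1/(\varepsilon|u|))$. Approximate the inverse by a polynomial again. For every $\delta>0$ we obtain $R$, independent of $S$, $j$ and the profile, with

$$\|(1-P_{[j-R,j+R]})G_qP_{[j,j+2]}\|\le\delta.$$

Also $\|\Delta^{1/2}P_{[j-R,j+R]}\|_{\rm HS}^2=2R\|\Delta\|_1$. So (21) tends to zero uniformly as $a\downarrow0$. Integrating (20) over $q$ gives $\|\gamma_a-\gamma\|_\infty\to0$.

*The inequality.* Consider nonnegative random operators $Y$ built from $S$ and profiles. Their means are multiplication operators, and

$$T(Y):=\int(\mathbb EY)(x)\,dx=\mathbb E\operatorname{tr}(P_{[0,1]}YP_{[0,1]}).$$

Splitting into unit frequency intervals and using stationarity shows that $T(X^*X)=T(XX^*)$.

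Let $\ell(x)$ represent $\mathbb E\log(S+\lambda)$. It is nonincreasing, with limits $\ell_\pm=\mathbb E\log(S(0)+\lambda_\pm)$, by the approximation in (b). Differentiate the operator logarithm using its resolvent integral, and apply the trace property. This gives

$$a(\ell_--\ell_+)=\int(\ell_a-\ell)\,dx=\int_0^1\!\!\int\Delta g_q\,dx\,dq\ge\int\log\frac{\gamma_a+\lambda_a}{\gamma_a+\lambda}\,dx,$$

where the last step uses $\mathcal G(\lambda+q\Delta)\le\gamma_a$. On the other hand,

$$\int\log\frac{\gamma_a+\lambda_a}{\gamma+\lambda}\,dx=a\log\frac{\bar\gamma(\lambda_-)+\lambda_-}{\bar\gamma(\lambda_+)+\lambda_+}.$$

Subtracting,

$$a[b(\lambda_+)-b(\lambda_-)]\le\int\log\frac{\gamma_a+\lambda}{\gamma+\lambda}\,dx\le\int\frac{\gamma_a-\gamma}{\gamma+\lambda}\,dx.$$

The function $1/(\gamma+\lambda)$ is monotone and at most $\kappa$. Shifting it by $a$ therefore costs at most $\kappa a\|\gamma_a-\gamma\|_\infty=o(a)$. ∎

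### B. Step 2: Decoding from a known half-line

Profiles now depend on $(x,\omega)$. The map $\mathcal G$ acts at fixed $\omega$, and $\mathcal L$ acts at fixed $x$. Keep $\lambda^t=1/\varepsilon$ for $x<0$, and set

$$\gamma^t=\mathcal G\lambda^t-\varepsilon,\qquad \lambda^0(x)=\mathcal L(0),\quad \lambda^{t+1}(x)=\mathcal L(\gamma^t(x))\quad(x\ge0). \tag{22}$$

By Lemmas 3(b) and 7, these profiles are nonincreasing in $x$ and nondecreasing in $t$. They converge to a fixed point $(\gamma,\lambda)$. Write $\gamma_+=\bar\gamma(\lambda_+)-\varepsilon$ for the limit of $\gamma$ at $+\infty$.

For $x>a$, Lemma 3(a) gives

$$\mathcal I(\gamma(x-a))-\mathcal I(\gamma(x))\ge\frac12\int\frac{\gamma_a-\gamma}{\gamma_a+\lambda_a}\,d\omega.$$

Integrate over $x>a$. The left side is at most $a[\mathcal I(\gamma(0))-\mathcal I(\gamma_+)]$. On the right, extending the integral to $x<a$ costs at most $Ca\varepsilon$, because $\lambda_a=1/\varepsilon$ there. Apply (19) to $\gamma+\varepsilon=\mathcal G\lambda$, use $b(1/\varepsilon)\le C\varepsilon$, and let $a\downarrow0$. We obtain

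$$\mathcal I(\gamma(0))\ge\mathcal I(\gamma_+)+\frac12\int b(\lambda_+)-C\varepsilon.$$

Define $\gamma_\varepsilon$ by

$$\frac1{\gamma_\varepsilon}=\frac{\sigma^2+(1-\rho)/(\lambda_++h)}{\rho}.$$

It satisfies the bounds required in Lemma 6. The law of $S(0)$ is within $O(\varepsilon)$ in total variation of that of $h+s\,\mathrm{Bernoulli}(\rho)$. By (11), $\gamma_+=h+\gamma_\varepsilon+O(\varepsilon)$ and $b(\lambda_+)=d(\rho\|\sigma^2\gamma_\varepsilon)+O(\varepsilon)$. Therefore

$$\mathcal I(\gamma(0))\ge\Psi_h(\gamma_\varepsilon)-C\varepsilon. \tag{23}$$

When $h=0$, (11) also gives, for every $x\ge0$,

$$\int v_{\gamma(x)}\le\int\frac1{\gamma_++\lambda_+}\le\mathcal E(\gamma_\varepsilon)+C\varepsilon. \tag{24}$$

### C. Step 3: Message passing realizes the recursion

Fix $M>2L$, and reveal the pixels with positions in $[-L,0)$. A *procedure* is a finite composition of filters and window maps applied to the data and to auxiliary Gaussian noise.

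Call an $M$-periodic profile $\lambda$ *attainable* if procedures produce vectors $m$ with $d_e(m-\beta,1/\lambda)$ arbitrarily small. Call a level $\gamma$ attainable if they produce vectors $r$ with $d_n(r-\beta,1/\gamma)$ arbitrarily small. Both properties pass to limits in measure of functions bounded above and away from zero. An attainable level can be lowered by adding noise.

*Claim: if $\lambda$ is attainable, so is the level $\mathcal G\lambda$.*

Consider a product of factors $\mathsf F(S)$, lattice shifts, and modulations $e^{\pm2\pi\mathrm ix/M}$. It equals a modulation times a filter. At each frequency, the response of this filter depends on boundedly many neighboring values of $S$.

The mask is finitely dependent, apart from conjugate symmetry. By Hoeffding's inequality, the centered response almost surely gives a diffuse filter. The mean response at $\omega$ converges to the corresponding expectation for the process of Step 1. Hence the product has a symbol, equal to the mean of the same product on the line.

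By uniform polynomial approximation, this remains true for products of $\mathsf F(S)$, matrices $\operatorname{Op}(a)$, and

$$G=(\mathsf F(S)+\operatorname{Op}(\lambda))^{-1},$$

when $a$ and $\lambda$ are continuous. In particular, $G$ has the continuous symbol $1/(\gamma+\lambda)$, where in this claim $\gamma=\mathcal G\lambda$.

Suppose first that $\lambda$ is continuous. The data supply $\tilde y=\mathsf F(S)\beta+\mathsf F(\sqrt S)z$. With $A=\operatorname{Op}(1+\lambda/\gamma)$, put

$$r=AG(\tilde y+\operatorname{Op}(\lambda)m)+(I-A)m.$$

Then $r-\beta=W(m-\beta)+Vz$, where

$$W=AG\operatorname{Op}(\lambda)+I-A,\qquad V=AG\,\mathsf F(\sqrt S).$$

The symbol of $W$ is $\lambda/\gamma-\lambda/\gamma=0$, so $W$ is diffuse. Up to $o(1)$,

$$W\operatorname{Op}(1/\lambda)W^{\mathsf T}+VV^{\mathsf T}=AGA+AG(I-A)+(I-A)GA+(I-A)\operatorname{Op}(1/\lambda)(I-A).$$

Its symbol is $(\gamma+\lambda-2\lambda+\lambda)/\gamma^2=1/\gamma$, and Lemma 2(c) proves the claim.

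For measurable $\lambda$, use continuous approximations and Lemma 7(a). The bound on $\|W\|$ is uniform over these approximations. Finally, $G$ can be replaced by a polynomial and each $\operatorname{Op}(a)$ by a banded matrix, with arbitrarily small error. So the step uses a bounded number of FFTs and window passes. The claim is proved.

Now let $\lambda^t_{\rm per}$ be the periodic extension of $\lambda^t$ from $[-L,M-L)$. We show by induction that it is attainable. On the revealed arc, always take $m$ to be $\beta$ plus fresh white noise of variance $\varepsilon$. Taking $m=0$ elsewhere attains $\lambda^0_{\rm per}$.

On $[-L,M)$ we have $\lambda^t_{\rm per}\ge\lambda^t$. By Lemma 7(b),

$$\mathcal G\lambda^t_{\rm per}\ge\gamma^t\quad\text{on }[0,M-L).$$

Approximate $\gamma^t$ from below by step functions of $x$. These levels are attainable by the claim. Lemmas 2(b) and 3(b),(c) then show that $\lambda^{t+1}_{\rm per}$ is attainable. Letting $t\to\infty$, the fixed-point level $\gamma(x)$ is attainable on $[0,M-L)$.

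To prove Lemma 6(b), take $L/M\le\theta$, and lower the level to the constant $\gamma(M)$. Apply a window approximation of the Bayes denoiser off the margin. Lemma 2(a) and (24) give the required error bound.

### D. Step 4: The information bound

Fix $a>0$, and cut $\Gamma$ into consecutive slabs of width at most $a$ in the position variable. Tile the slabs by cubes $Q$ of a fixed side length. This leaves $o(|\Gamma|)$ sites uncovered.

Write $\mathsf h$ for differential entropy. Because of the added noise, $\mathsf h(\beta_Q)/|Q|$ has a finite limit along cubes. By the chain rule and subadditivity,

$$I(\beta;\text{data})\ge\mathsf h(\beta_\Gamma)-\sum_Q\mathsf h(\beta_Q\mid\text{data, earlier slabs})-o(|\Gamma|).$$

Apart from a fraction $(L+a)/M$ of the sites, each slab is preceded by a revealed arc of length $L$. On such a slab, Step 3 attains the level $\gamma(a)$. By Lemma 2(a), for a suitable offset of the tiling, the law of $(\beta_Q,r_Q)$ is arbitrarily close to that of $(\beta_Q,\beta_Q+Z_Q)$ for nearly all cubes. Here $Z$ has spectrum $1/\gamma(a)$.

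For these cubes, bound the conditional entropy by $\mathsf h(\beta_Q)-I(\beta_Q;r_Q)$. For the others, bound it by $\mathsf h(\beta_Q)$. Mutual information is lower semicontinuous under weak convergence. Let $N\to\infty$, then let the error of the procedure tend to zero, and then let the cubes grow. The entropy rates cancel, and Lemma 3(a) gives

$$\liminf_N\frac1{|\Gamma|}I(\beta;\text{data})\ge\Big(1-\frac{L+a}M\Big)\mathcal I(\gamma(a))$$

for almost every sequence of masks. Average over masks using Fatou's lemma, let $M\to\infty$, and then let $a\downarrow0$. Continuity of $\gamma$ and (23) prove Lemma 6(a). ∎

## Appendix: Markov Random Fields

Consider a shift-invariant finite-range specification on a bounded state space, with Dobrushin coefficient $c<1$. Its Gibbs measure has summable covariances [31, Ch. 8], and hence a bounded spectrum.

We recall the standard argument that it is a factor of i.i.d. Give the sites independent rate-one Poisson clocks. Let $X^{(n)}$ be heat-bath dynamics started from a constant configuration at time $-n$. Construct these processes successively. At each ring, maximally couple the update of $X^{(n+1)}$ to that of $X^{(n)}$, using fresh randomness at that site.

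The disagreement probability $q$ satisfies $q'\le-(1-c)q$. At time zero it is therefore at most $e^{-(1-c)n}$. These probabilities are summable, so the configurations at time zero converge almost surely at every site. The limit is a shift-equivariant function of i.i.d. variables. The same coupling with stationary dynamics shows that its law is the Gibbs measure.
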